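\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\tdn}{{\bb T^d_n}}
\newcommand{\muss}{{\mu_{\mathrm{ss}}^n}}
\newcommand{\rast}{{\rho_\ast}}
\newcommand{\be}{{\bar\eta}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[A short proof of the CLT for NESS]{A short proof of the CLT for NESS of a reaction-diffusion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gon\c calves, Jara, Marinho and Menezes proved that, in dimensions $d\le 3$ and for weak interaction, the density of particles in the non-equilibrium stationary state (NESS) of a reaction-diffusion model has Gaussian fluctuations. We give a short, self-contained proof of this theorem which works at a fixed time and treats the three dimensions together. A quadratic corrector removes the nonlinear part of the drift of the fluctuation field. Stationarity then gives a closed inequality for the second moments of the field and a linear differential equation for its limiting characteristic function. The convergence is obtained in $\mc H^{-m}$ for every $m>d/2$, which is optimal.
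\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The invariant measure of a non-reversible particle system, called a non-equilibrium stationary state (NESS), is seldom explicit. Locally it resembles an equilibrium measure, but it carries weak correlations of long range, which become visible in the central limit theorem (CLT) for the density of particles. For the boundary-driven exclusion process these correlations can be studied through closed linear equations \cite{Spo,LMO}. When the hydrodynamic equation is nonlinear, the equations for the correlations no longer close.

A basic example is the reaction-diffusion model of De Masi, Ferrari and Lebowitz \cite{DFL}, in which fast stirring is combined with creation and annihilation of particles. Its hydrostatic limit was proved in \cite{LT}. For a quadratic reaction term of small intensity $\lambda$, Gon\c calves, Jara, Marinho and Menezes \cite{GJMM} proved a CLT for the NESS in dimensions $d\le3$. They bound the entropy of the NESS relative to a product measure by Yau's method \cite{Yau}, in the refined form of Jara and Menezes \cite{JM}, which involves flows and concentration estimates, together with a log-Sobolev inequality. In $d=1$ they conclude by the dynamical fluctuation theorem of \cite{JM}. In $d=2,3$ they follow the process up to a time of order $\log n$, and use a Feynman--Kac bound and a martingale CLT. Later work on the critical NESS in $d=1$ \cite{CLT} and on gradient exclusion processes \cite{LS} also rests on relative entropy estimates and log-Sobolev inequalities.

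In this article we prove the CLT of \cite{GJMM} without these tools. The obstacle is a quadratic term in the drift of the fluctuation field $X^n(f)$. We cancel it exactly by adding to $X^n(f)$ a quadratic form $U$, whose kernel solves a resolvent equation for two stirring particles. The new error terms have degree up to three, but each has the form $\sum_x\psi_xh_x$, with $\psi_x$ bounded and $h_x$ \emph{linear} in the centered occupation variables. The Cauchy--Schwarz inequality therefore bounds them in terms of the largest eigenvalue $S_n$ of the matrix of second moments. This costs no power of $n$ when $d\le3$, because $\sum_{k\in\bb Z^d}(1+\|k\|^2)^{-2}$ is finite. Stationarity, applied to the square of the corrected field, gives
\[
S_n\le C(1+|\lambda|S_n),
\]
so $S_n$ is bounded for small $\lambda$, and tightness follows. Stationarity, applied to the imaginary exponential of the corrected field, identifies the limit.

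Several ingredients have a long history. Adding a corrector is the perturbed test function method \cite{PSV}, and the action of stirring on quadratic forms is an instance of self-duality \cite[Chapter VIII]{Lig}. Assing \cite{Ass} used a resolvent method to estimate quadratic fluctuations of exclusion processes in equilibrium. Out of equilibrium, Bodineau and Dagallier \cite{BD} and Dagallier and Landim \cite{DL} use quadratic corrections of the \emph{reference measure} within the relative entropy method. Our proof of local equilibrium is a version of the one-block argument of \cite{GPV}, and the identification of the limit follows the generator and characteristic function forms of Stein's method \cite{Bar,Tik}. What appears to be new is that the corrector closes the second moment estimate, so that no a priori comparison of the NESS with a reference measure is needed. None of the works above is used in the proofs.

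\subsection*{Outline}
Section \ref{s2} contains the model and the results. In Section \ref{s3} we construct the corrector, bound the second moments and deduce local equilibrium. The CLT is proved in Section \ref{s4}. Section \ref{s5} comments on the hypotheses and on the scope of the method.

\section{Model and statement of results}
\label{s2}

Let $n\ge3$, $\tdn:=\bb Z^d/n\bb Z^d$ and $\Omega_n:=\{0,1\}^{\tdn}$. We write $x\sim y$ for nearest neighbors, and $\sum_{x\sim y}$ for a sum over \emph{unordered} pairs of neighbors. Given $\eta\in\Omega_n$, exchanging $\eta_x$ and $\eta_y$ produces the configuration $\eta^{x,y}$, and replacing $\eta_x$ by $1-\eta_x$ produces $\eta^x$. For a function $\Phi$ on $\Omega_n$, put $\nabla_{x,y}\Phi(\eta):=\Phi(\eta^{x,y})-\Phi(\eta)$ and $\nabla_x\Phi(\eta):=\Phi(\eta^x)-\Phi(\eta)$.

Fix $a,b>0$ and $\lambda>-a$. The model has generator $L_n:=L_n^{\mathrm{ex}}+L_n^{\mathrm r}$, where
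\[
L_n^{\mathrm{ex}}\Phi:=n^2\sum_{x\sim y}\nabla_{x,y}\Phi,\qquad
L_n^{\mathrm r}\Phi:=\sum_xc_x\nabla_x\Phi,
\]
\[
c_x(\eta):=\Big(a+\frac{\lambda}{2d}\sum_{y:\,y\sim x}\eta_y\Big)(1-\eta_x)+b\eta_x.
\]
Since the rates $c_x$ are positive, there is a unique invariant probability measure $\muss$, and it charges every configuration. By uniqueness, it is translation invariant. Define
\[
F(\rho):=(a+\lambda\rho)(1-\rho)-b\rho,\qquad G(\rho):=(a+\lambda\rho)(1-\rho)+b\rho,
\]
and $\chi(\rho):=\rho(1-\rho)$. Let $\rast$ be the unique zero of $F$ in $(0,1)$, and let $\be_x:=\eta_x-\rast$.

\subsection*{Notation}
Throughout, $d\le3$ and $|\lambda|\le a/2$. In particular,
\[
F'(\rast)=-a-b+\lambda(1-2\rast)\le-b.
\]
The letters $c,C$ stand for positive constants that depend on $a,b,d$ only. Expectation under $\muss$ is written $E_n$. A function $f$ on $\bb T^d=\bb R^d/\bb Z^d$ is regarded as a function on $\tdn$ through $f_x:=f(x/n)$. A \emph{local function} is a function $\psi$ on $\{0,1\}^{\bb Z^d}$ that depends on finitely many coordinates. For large $n$ it is also a function on $\Omega_n$, and $\psi_x$ denotes its translate by $x$. Finally, $\nu$ is the Bernoulli product measure of density $\rast$ on $\{0,1\}^{\bb Z^d}$.

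\subsection{Hydrostatics and local equilibrium}
The density fluctuation field is
\[
X^n(f):=n^{-d/2}\sum_x\be_xf_x.
\]
Our basic estimate says that its second moments are of the same order as for a product measure.

\begin{theorem}
\label{t1}
Let $d\le3$. There are $\lambda_c=\lambda_c(a,b,d)>0$ and $C=C(a,b,d)$ such that, for $|\lambda|\le\lambda_c$, all $n$ and all $f:\tdn\to\bb R$,
\[
E_n[X^n(f)^2]\le\frac{C}{n^d}\sum_xf_x^2.
\]
\end{theorem}

This improves the corresponding estimate of \cite{GJMM} by a factor $\log n$ in $d=2$ and by a factor $n$ in $d=3$. It has the following consequence.

\begin{proposition}
\label{p1}
If $|\lambda|\le\lambda_c$, then $E_n[\psi]\to\int\psi\,d\nu$ for every local function $\psi$.
\end{proposition}

\subsection{Fluctuations and CLT for NESS}
Let $\mc H^{-m}$ be the Hilbert space of real distributions $X$ on $\bb T^d$ such that
\[
\|X\|_{\mc H^{-m}}^2:=\sum_{k\in\bb Z^d}(1+\|k\|^2)^{-m}|\hat X(k)|^2<\infty,
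\]
where $\hat X(k):=X(e^{-2\pi ik\cdot u})$ and $\|k\|$ is the Euclidean norm. The main result is the following.

\begin{theorem}
\label{t2}
Let $d\le3$, $|\lambda|\le\lambda_c$ and $m>d/2$. Under $\muss$, the field $X^n$ converges in law in $\mc H^{-m}$ to the centered Gaussian field $X_\infty$ with
\begin{equation}
\label{var}
\bb E[X_\infty(f)^2]=\sum_{k\in\bb Z^d}|\hat f(k)|^2\Big(\chi(\rast)+\frac{G(\rast)+2F'(\rast)\chi(\rast)}{8\pi^2\|k\|^2-2F'(\rast)}\Big)
\end{equation}
for all $f\in\mc C^\infty(\bb T^d;\bb R)$.
\end{theorem}

\begin{remark}
In \cite{GJMM} this is proved for $m>1/2$, $m>3$ and $m>9/2$ in dimensions $1$, $2$ and $3$, respectively. The range $m>d/2$ cannot be enlarged: $\hat X^n$ is periodic and not identically zero, so $X^n\notin\mc H^{-d/2}$.
\end{remark}

\section{The corrector method}
\label{s3}

Let $S_n$ be the largest eigenvalue of the matrix $(E_n[\be_x\be_y])_{x,y\in\tdn}$, so that
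\begin{equation}
\label{S}
E_n\Big[\Big(\sum_xu_x\be_x\Big)^2\Big]\le S_n\sum_xu_x^2
\end{equation}
for every deterministic $u:\tdn\to\bb R$. Theorem \ref{t1} asserts that $S_n\le C$. Since $S_n\le n^d$, we may assume from now on that $n$ is larger than a constant depending on $a,b,d$.

\subsection{Drift and carr\'e du champ}
The \emph{carr\'e du champ} of a real function $\Phi$ is
\[
\Gamma_n\Phi:=L_n(\Phi^2)-2\Phi L_n\Phi=n^2\sum_{x\sim y}(\nabla_{x,y}\Phi)^2+\sum_xc_x(\nabla_x\Phi)^2.
\]
For the fluctuation field it equals
\begin{equation}
\label{GX}
\Gamma_nX^n(f)=n^{2-d}\sum_{x\sim y}(\eta_x-\eta_y)^2(f_x-f_y)^2+n^{-d}\sum_xc_xf_x^2.
\end{equation}
To compute the drift, let $r_x:=L_n^{\mathrm r}\eta_x=c_x(1-2\eta_x)$. Substituting $\eta=\rast+\be$ and using $F(\rast)=0$, we get
\[
r_x=F'(\rast)\be_x+\frac{\lambda(1-\rast)}{2d}\sum_{y:\,y\sim x}(\be_y-\be_x)-\frac{\lambda}{2d}\sum_{y:\,y\sim x}\be_x\be_y.
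\]
Write $\Delta_nf_x:=n^2\sum_{y:\,y\sim x}(f_y-f_x)$. Since $L_n^{\mathrm{ex}}\eta_x=\Delta_n\eta_x$, a summation by parts gives
\begin{equation}
\label{drift}
L_nX^n(f)=X^n(\bb L_nf)+\sum_{x,y}J(x,y)\be_x\be_y,
\end{equation}
where
\[
\bb L_n:=\Big(1+\frac{\lambda(1-\rast)}{2dn^2}\Big)\Delta_n+F'(\rast),\qquad
J(x,y):=-\frac{\lambda(f_x+f_y)}{4d\,n^{d/2}}\,\one_{x\sim y}.
\]

\subsection{The Green's function}
We use the real Fourier basis
\[
\phi_k(u):=\cos(2\pi k\cdot u)+\sin(2\pi k\cdot u),\qquad k\in\bb Z^d.
\]
For $k\in\Lambda_n:=\bb Z^d\cap(-n/2,n/2]^d$, the vectors $n^{-d/2}\phi_k$ form an orthonormal basis of $\bb R^{\tdn}$, which diagonalizes every symmetric, translation-invariant matrix. In particular, $-\Delta_n\phi_k=\omega_k\phi_k$, with
\[
\omega_k=4n^2\sum_{i=1}^d\sin^2(\pi k_i/n)\ge16\|k\|^2\qquad(k\in\Lambda_n).
\]
Let $g:\tdn\to\bb R$ solve $g-\Delta_ng=\one_{\{0\}}$. As a resolvent kernel of the simple random walk, $g$ is non-negative, has total mass $1$ and is invariant under the lattice symmetries fixing $0$. Its Fourier expansion shows that $g\le g(0)$ and that
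\begin{equation}
\label{green}
\sum_xg(x)^2=\frac1{n^d}\sum_{k\in\Lambda_n}\frac1{(1+\omega_k)^2}\le\frac{C}{n^d},\qquad
g(0)=\frac1{n^d}\sum_{k\in\Lambda_n}\frac1{1+\omega_k}\le\frac{C}{n^{(d+1)/2}}.
\end{equation}
Indeed, the first sum over $k$ is bounded because $d\le3$, and the second is $O(1)$, $O(\log n)$ and $O(n)$ for $d=1,2,3$. We take $n$ so large that $g(0)\le1/2$.

\subsection{The corrector}
For a pair of neighbors $e$, let $\sigma_e$ be the transposition of its two sites. Two stirring particles form a Markov chain on $\{(x,y):x\ne y\}$ with generator
\[
\mc AK(x,y):=n^2\sum_e\big(K(\sigma_ex,\sigma_ey)-K(x,y)\big).
\]
The resolvent $(2-\mc A)^{-1}$ preserves positivity, and it preserves symmetry in $(x,y)$. Given $f$, let $J$ be as in \eqref{drift}, let
\[
K:=(2-\mc A)^{-1}J,
\]
and set $K(x,x):=0$. Define
\begin{equation}
\label{def}
h_x:=\sum_yK(x,y)\be_y,\qquad U:=\sum_x\be_xh_x,\qquad W:=2\sum_x(\be_x+r_x)h_x.
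\end{equation}

\begin{lemma}
\label{main}
The corrected field $Y:=X^n(f)+U$ satisfies
\begin{equation}
\label{LY}
L_nY=X^n(\bb L_nf)+W.
\end{equation}
Moreover, with $\kappa:=|\lambda|\,\|f\|_\infty$,
\begin{itemize}
\item[i)] an exchange or a flip changes $Y$ by at most $C\|f\|_\infty n^{-d/2}$;
\item[ii)] $E_n[U^2]+E_n[W^2]\le Cn^d\,E_n\big[\sum_xh_x^2\big]\le C\kappa^2S_n$;
\item[iii)] $E_n[\Gamma_nU]\le C\kappa^2S_n\,n^{-(d+1)/2}$;
\item[iv)] $n^d\,E_n\big[\sum_{x\sim y}(h_x-h_y)^2\big]\le C\kappa^2(1+S_n)/n$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $U=\sum_{x\ne y}K(x,y)\be_x\be_y$ and $K$ is symmetric,
\begin{equation}
\label{grad}
\nabla_xU=2(1-2\eta_x)h_x,\qquad\nabla_{x,y}U=2(\eta_y-\eta_x)h_{x,y},
\end{equation}
where $h_{x,y}:=\sum_{z\ne x,y}(K(x,z)-K(y,z))\be_z$. Hence $L_n^{\mathrm r}U=2\sum_xr_xh_x$. Relabeling the sites after each exchange, we also have
\[
L_n^{\mathrm{ex}}U=\sum_{x\ne y}\mc AK(x,y)\be_x\be_y=2U-\sum_{x,y}J(x,y)\be_x\be_y.
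\]
Adding these two identities to \eqref{drift} gives \eqref{LY}.

Next we compare $K$ with $\tilde g(x,y):=g(x-y)$. Exchanging the two particles leaves $\tilde g$ unchanged, and neither particle can jump onto the other. Thus, for $x\ne y$,
\[
\mc A\tilde g(x,y)=2\Delta_ng(x-y)-2n^2\big(g(0)-g(e_1)\big)\one_{x\sim y},
\]
where $e_1$ is a neighbor of $0$. The equation for $g$ says that $\Delta_ng=g$ away from $0$, and that $2dn^2(g(0)-g(e_1))=1-g(0)$. Therefore
\[
(2-\mc A)\tilde g(x,y)=\frac{1-g(0)}{d}\,\one_{x\sim y}\ge\frac1{2d}\,\one_{x\sim y}.
\]
Since $|J(x,y)|\le\kappa n^{-d/2}\frac1{2d}\one_{x\sim y}$, positivity of the resolvent yields
\begin{equation}
\label{K}
|K(x,y)|\le\kappa n^{-d/2}g(x-y).
\end{equation}

In particular $|h_x|\le\kappa n^{-d/2}$. This and \eqref{grad} prove i), because an exchange amounts to two flips or to none. The first inequality in ii) is Cauchy--Schwarz, since $\be_x$ and $r_x$ are bounded. The second follows from \eqref{S}, \eqref{K} and \eqref{green}:
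\[
E_n\Big[\sum_xh_x^2\Big]\le S_n\sum_{x,y}K(x,y)^2\le\kappa^2S_n\sum_zg(z)^2\le C\kappa^2S_nn^{-d}.
\]

Now multiply $(2-\mc A)K=J$ by $K$ and sum over ordered pairs $x\ne y$. The operator $\mc A$ is symmetric, and summation by parts gives
\[
2\sum_{x,y}K(x,y)^2+2n^2\sum_{x\sim y}\sum_{z\ne x,y}\big(K(x,z)-K(y,z)\big)^2=\sum_{x,y}J(x,y)K(x,y).
\]
By \eqref{K}, the right-hand side is at most $\kappa^2g(0)$. Applying \eqref{S} to each $h_{x,y}$, we obtain
\begin{equation}
\label{energy}
n^2\sum_{x\sim y}E_n[h_{x,y}^2]\le\kappa^2S_n\,g(0)\le C\kappa^2S_n\,n^{-(d+1)/2}.
\end{equation}
Together with \eqref{grad} and ii), this proves iii). Finally,
\[
h_x-h_y=h_{x,y}+K(x,y)(\eta_y-\eta_x).
\]
By \eqref{energy} and \eqref{K}, the left-hand side of iv) is at most $C\kappa^2(S_nn^{(d-5)/2}+n^dg(0)^2)$. Since $d\le3$, iv) follows from \eqref{green}.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
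The matrix $(E_n[\be_x\be_y])$ is symmetric and translation invariant, so there is $k\in\Lambda_n$ such that $X:=X^n(\phi_k)$ satisfies $E_n[X^2]=S_n$. For large $n$ we have $\bb L_n\phi_k=-\gamma\phi_k$ with $\gamma\ge c(1+\omega_k)$. By \eqref{GX},
\[
\Gamma_nX\le\omega_k+C\le C\gamma.
\]
Apply Lemma \ref{main} with $f=\phi_k$, for which $\kappa\le\sqrt2|\lambda|$. By stationarity and \eqref{LY},
\[
0=E_n[L_n(Y^2)]=2E_n[(X+U)(-\gamma X+W)]+E_n[\Gamma_nY].
\]
As $\Gamma_nY\le2\Gamma_nX+2\Gamma_nU$, it follows that
\[
\gamma S_n\le-\gamma E_n[UX]+E_n[(X+U)W]+C\gamma+E_n[\Gamma_nU].
\]
By ii), the $L^2(\muss)$-norms of $U$ and $W$ are at most $C|\lambda|\sqrt{S_n}$, and by iii) the last term is at most $C\lambda^2S_n$. Dividing by $\gamma\ge c$, we arrive at
\[
S_n\le C_0(1+|\lambda|S_n)
\]
with $C_0=C_0(a,b,d)$. Hence $S_n\le2C_0$ whenever $|\lambda|\le\lambda_c:=\min\{a/2,1/(2C_0)\}$.
\qed

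\medskip
For the rest of the paper we fix $\lambda\in[-\lambda_c,\lambda_c]$, so that $S_n\le C$.

\subsection{Proof of Proposition \ref{p1}}
Write $\mu=\muss$, and let $H_{x,y}:=E_n[\log(\mu(\eta)/\mu(\eta^{x,y}))]\ge0$ be the entropy of $\mu$ relative to its image under the exchange of $x$ and $y$. From $E_n[L_n\log\mu]=0$ and $\log t\le t$ we get
\[
n^2\sum_{x\sim y}H_{x,y}=\sum_xE_n\Big[c_x\log\frac{\mu(\eta^x)}{\mu(\eta)}\Big]\le C\sum_x\sum_\eta\mu(\eta^x)=Cn^d.
\]
Translation invariance gives $H_{x,y}\le Cn^{-2}$ for all $x\sim y$. By Pinsker's inequality,
\[
\sum_\eta|\mu(\eta^{x,y})-\mu(\eta)|\le\sqrt{2H_{x,y}}\le C/n.
\]
The left-hand side also tends to $0$ for any two fixed sites $x,y\in\bb Z^d$, since their transposition is a product of a fixed number of transpositions of neighbors.

Every local function is a linear combination of $1$ and of monomials $\be_A:=\prod_{x\in A}\be_x$, with $A\subset\bb Z^d$ finite and non-empty. It is therefore enough to show that $E_n[\be_A]\to0$. Pick $x\in A$ and a finite, non-empty set $B$ disjoint from $A$. Exchanging $x$ with $y\in B$ and averaging over $y$, we find
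\[
E_n[\be_A]=E_n\Big[\be_{A\setminus\{x\}}\,\frac1{|B|}\sum_{y\in B}\be_y\Big]+o(1).
\]
By \eqref{S}, $\limsup_n|E_n[\be_A]|\le C|B|^{-1/2}$, and $B$ can be arbitrarily large.
\qed

\section{Density fluctuations}
\label{s4}

\subsection{Estimates}
All the error terms are handled by one law of large numbers, in which the weights are allowed to be random.

\begin{lemma}
\label{lln}
Let $\psi$ be a local function with $\int\psi\,d\nu=0$. Suppose that $w=w^n:\Omega_n\to\bb R^{\tdn}$ satisfies
\[
\sup_n\,n^dE_n\Big[\sum_xw_x^2\Big]<\infty,\qquad\lim_{n\to\infty}n^dE_n\Big[\sum_{x\sim y}(w_x-w_y)^2\Big]=0.
\]
Then $E_n\big|\sum_x\psi_xw_x\big|\to0$.
\end{lemma}

\begin{proof}
For fixed $z\in\bb Z^d$, the second hypothesis and Cauchy--Schwarz show that
\[
\sum_x(\psi_x-\psi_{x+z})w_x=\sum_x\psi_x(w_x-w_{x-z})
\]
tends to $0$ in $L^2(\muss)$. We may thus replace $\psi$ by $\psi^B:=|B|^{-1}\sum_{z\in B}\psi_z$, for any fixed cube $B$. By Cauchy--Schwarz and translation invariance,
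\[
\Big(E_n\Big|\sum_x\psi^B_xw_x\Big|\Big)^2\le E_n[(\psi^B)^2]\cdot n^dE_n\Big[\sum_xw_x^2\Big].
\]
The second factor is bounded. By Proposition \ref{p1}, the first converges to $\int(\psi^B)^2d\nu$, which is $O(1/|B|)$ because $\nu$ is a product measure. Let $|B|\to\infty$.
\end{proof}

For $f\in\mc C^\infty(\bb T^d;\bb R)$, define
\[
\bb Lf:=\Delta f+F'(\rast)f,\qquad q(f):=2\chi(\rast)\|\nabla f\|_{L^2}^2+G(\rast)\|f\|_{L^2}^2.
\]

\begin{lemma}
\label{stein}
For every $f\in\mc C^\infty(\bb T^d;\bb R)$,
\[
\lim_{n\to\infty}E_n\Big[e^{iX^n(f)}\Big(iX^n(\bb Lf)-\tfrac12q(f)\Big)\Big]=0.
\]
\end{lemma}

\begin{proof}
Let $h,U,W,Y$ be associated with $f$ as in Lemma \ref{main}. We claim that
\begin{equation}
\label{claim}
U\to0,\qquad L_nY-X^n(\bb Lf)\to0,\qquad\Gamma_nY\to q(f)\qquad\text{in }L^1(\muss).
\end{equation}
By ii) and iv), Lemma \ref{lln} applies to $w=h$. The local functions $\be_0$ and $r_0$ are centered under $\nu$, so $U$ and $W$ tend to $0$ in $L^1(\muss)$. Also $\bb L_nf-\bb Lf\to0$ uniformly on the lattice, so $X^n(\bb L_nf-\bb Lf)\to0$ in $L^2(\muss)$ by Theorem \ref{t1}. In view of \eqref{LY}, this proves the first two limits.

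For the third, let $e_1,\dots,e_d$ be the coordinate vectors. By \eqref{GX}, uniformly in $\eta$,
\[
\Gamma_nX^n(f)=n^{-d}\sum_x\Big(\sum_{j=1}^d(\eta_x-\eta_{x+e_j})^2(\partial_jf)_x^2+c_xf_x^2\Big)+O(1/n).
\]
Under $\nu$, the function $(\eta_0-\eta_{e_j})^2$ has mean $2\chi(\rast)$ and $c_0$ has mean $G(\rast)$. Lemma \ref{lln}, with the deterministic weights $n^{-d}(\partial_jf)_x^2$ and $n^{-d}f_x^2$, gives $\Gamma_nX^n(f)\to q(f)$ in $L^1(\muss)$. Since $\Gamma_nX^n(f)$ is bounded and
\[
|\Gamma_nY-\Gamma_nX^n(f)|\le\Gamma_nU+2\big(\Gamma_nX^n(f)\,\Gamma_nU\big)^{1/2},
\]
the third limit follows from iii).

Now apply the inequality $|e^{is}-1-is+s^2/2|\le|s|^3/6$ to each jump of $Y$. By i),
\[
\Big|L_ne^{iY}-e^{iY}\Big(iL_nY-\tfrac12\Gamma_nY\Big)\Big|\le C\|f\|_\infty n^{-d/2}\,\Gamma_nY.
\]
Since $E_n[L_ne^{iY}]=0$, this and \eqref{claim} show that
\[
E_n\Big[e^{iY}\Big(iX^n(\bb Lf)-\tfrac12q(f)\Big)\Big]\to0.
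\]
We can replace $Y$ by $X^n(f)$ in the exponent, because $e^{iU}\to1$ in $L^2(\muss)$ while $X^n(\bb Lf)$ is bounded in $L^2(\muss)$.
\end{proof}

\subsection{Tightness}
Let $m>m'>d/2$. Pairing $k$ with $-k$ and using Theorem \ref{t1}, we have
\[
E_n\big[\|X^n\|_{\mc H^{-m'}}^2\big]=\sum_{k\in\bb Z^d}\frac{E_n[X^n(\phi_k)^2]}{(1+\|k\|^2)^{m'}}\le C\sum_{k\in\bb Z^d}(1+\|k\|^2)^{-m'}<\infty.
\]
Balls of $\mc H^{-m'}$ are compact in $\mc H^{-m}$, so the sequence $(X^n)$ is tight in $\mc H^{-m}$.

\subsection{Convergence}
Let $X$ be the limit in law of a subsequence. By Theorem \ref{t1}, the variables $X^n(f)$ are bounded in $L^2$, hence uniformly integrable. Thus $X(f)$ is integrable, and Lemma \ref{stein} passes to the limit:
\begin{equation}
\label{limit}
\bb E\big[iX(\bb Lf)\,e^{iX(f)}\big]=\tfrac12q(f)\,\bb E\big[e^{iX(f)}\big].
\end{equation}
Let $f$ be a real trigonometric polynomial and let $P_t:=e^{t\bb L}$. The function $P_tf$ stays in a fixed finite-dimensional space, and it decays exponentially because $F'(\rast)<0$. Consequently $\varphi(t):=\bb E[e^{iX(P_tf)}]$ is differentiable and tends to $1$ as $t\to\infty$. By \eqref{limit},
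\[
\varphi'(t)=\tfrac12q(P_tf)\,\varphi(t).
\]
Solving this equation, we obtain
\[
\bb E\big[e^{iX(f)}\big]=\varphi(0)=\exp\Big\{-\frac12\int_0^\infty q(P_tf)\,dt\Big\}.
\]
By Parseval's identity,
\[
\int_0^\infty q(P_tf)\,dt=\sum_{k\in\bb Z^d}|\hat f(k)|^2\,\frac{8\pi^2\|k\|^2\chi(\rast)+G(\rast)}{8\pi^2\|k\|^2-2F'(\rast)},
\]
which is the right-hand side of \eqref{var}. Trigonometric polynomials are dense in the dual of $\mc H^{-m}$, so $X$ has the law of $X_\infty$. All limit points of the tight sequence $(X^n)$ therefore coincide, and Theorem \ref{t2} is proved.
\qed

\section{Discussion}
\label{s5}

\subsection*{The hypotheses}
The restriction $d\le3$ enters only through the estimates of the corrector in Lemma \ref{main}, which come from \eqref{green}. The essential point is that the Green's function of $1-\Delta$ on $\bb T^d$ is square integrable. The same fact is behind the absolute continuity of $X_\infty$ with respect to white noise, shown in \cite{GJMM}. Apart from the convention $|\lambda|\le a/2$, the smallness of $\lambda$ is used once, to absorb the term $C_0|\lambda|S_n$ in the proof of Theorem \ref{t1}.

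\subsection*{Scope of the method}
The entropy bound of \cite{GJMM} holds in every dimension, and it also gives a rate for the hydrostatic limit and local equilibrium in total variation on mesoscopic boxes. These results are not needed for the CLT, and we have not reproved them in that generality. Our corrector is adapted to the quadratic rates $c_x$. Reaction terms of higher degree would call for resolvents of more than two stirring particles, which we have not studied here.

\end{document}
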